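# A short proof of the Chen–Singer criterion for bivariate rational summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Singer characterized the rational functions $f(x,y)$ that are a sum of a ($q$-)difference in $x$ and a ($q$-)difference in $y$. The hard half of their theorem is necessity. We prove it in one paragraph, for shifts and $q$-shifts at once, by summing one partial fraction term over the cosets of the stabilizer of its pole. The same paragraph proves the later criteria of Hou–Wang, Chen–Du–Fang and Chen–Du–Fang–Wang. Only partial fractions and elementary algebra are assumed.

## 1. The theorem

Let $F$ be an algebraically closed field of characteristic zero, and let $K$ be an algebraic closure of $F(x)$. We treat two cases together, using the notation in the table. Here $q\in F^*$ is not a root of unity, $s$ and $t\ge1$ are integers, and $c\in F$.

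| | shift case | $q$-case |
|---|---|---|
| $X(x)$, $Y(y)$ | $x+1$, $y+1$ | $qx$, $qy$ |
| the constant $\lambda$ | $1$ | $q$ |
| the set of points $P$ | $K$ | $K^*$ |
| the field $k_t$ | $F(x)$ | $F(x^{1/t})$ |
| "$\beta\in P$ has slope $s/t$" | $\beta=\frac st x+c$ | $\beta=c\,x^{s/t}$ |

The values of $x^{s/t}$ differ by roots of unity, which can be absorbed in $c$. So the last condition depends only on the rational number $s/t$.

Extend $X$ in any way to an $F$-automorphism of $K$, and then to $K(y)$ by $X(y)=y$. Let $Y$ act on $K(y)$ fixing $K$. Call $f\in K(y)$ *summable* if
$$f=(X-1)g+(Y-1)h\qquad\text{for some } g,h\in K(y).$$

The automorphisms $X$ and $Y$ generate a group $G\cong\mathbb Z^2$. For $\beta\in P$, the element $\theta=X^mY^n$ satisfies
$$\theta(y-\beta)=\lambda^n\,(y-\theta\cdot\beta),\qquad\text{where}\quad
\theta\cdot\beta=\begin{cases}X^m(\beta)-n&\text{(shift case)},\\ q^{-n}X^m(\beta)&\text{($q$-case)}.\end{cases}\tag{1}$$
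This defines an action of $G$ on $P$.

**Theorem 1** (Chen–Singer [6, Theorems 3.7 and 3.17]). *Let*
$$f=\sum_{i}\sum_{j\ge1}\frac{\alpha_{ij}}{(y-\beta_i)^j}\tag{2}$$
*be a finite sum, with $\alpha_{ij}\in K$ and with the $\beta_i\in P$ in distinct $G$-orbits. Then $f$ is summable if and only if, for every nonzero $\alpha_{ij}$, there are integers $s$ and $t\ge1$ and an element $\gamma\in K$ such that*
$$\beta_i\text{ has slope } s/t\qquad\text{and}\qquad \alpha_{ij}=\lambda^{-sj}X^t(\gamma)-\gamma.\tag{3}$$
*If $f$ is summable, one can take $s$ and $t$ coprime, and one can then take $\gamma\in k_t$ whenever $\alpha_{ij}\in k_t$.*

The proviso $\alpha_{ij}\in k_t$ is not stated in [6], but it cannot be dropped (Remark 5). It holds automatically when (2) comes from a function in $F(x,y)$, which is the situation studied there (Corollary 6).

### Previous proofs

In each of the following proofs, necessity is obtained by analysing the unknown function $g$.

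* **Chen and Singer [6]** put $g$ in a normal form and use the univariate theory of discrete residues. Three claims arrange the poles of $g$ into chains and show that the chains close up. A cyclic system of equations is then solved for each of two orientations of the chain. This is redone, with modifications, in the $q$-case.
* **Hou and Wang [7, Theorem 3.3 and Appendix]** replace poles by irreducible polynomials, which avoids algebraic extensions. Their proof adapts the chain argument.
* **Chen, Du and Fang [3, Theorem 5.9]** extend the criterion to $n$ shifts, and **Chen, Du, Fang and Wang [4, Theorem 5.3]** extend it to $n$ shifts and $q$-shifts by the same strategy. The proof in [4] is the most streamlined one I know. It uses orbital decompositions, structure results on stabilizers, and induction from the univariate criterion. Even for $n=2$ it has two separate branches. For a trivial stabilizer it examines the two extreme poles of a normalized $g$ [4, Lemma 5.2]. For a nontrivial stabilizer it reduces $g$ to $t$ fractions and derives a cyclic system for their numerators.

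Wang [9] treats the $q$-case algorithmically, and Chen [2] treats mixed bivariate cases. I have not examined the proofs in these two papers.

### What is new

The contribution is the proof. Lemma 2 exhibits an additive map $R$ that is visibly invariant under $X$ and $Y$, and evaluates it at $f$. The functions $g$ and $h$ are never examined. There is no normal form for $g$, no chain or extremal argument, no system of equations, no induction, and no use of the univariate criterion. One argument covers both kinds of operator and both kinds of stabilizer.

The ingredients have known sources. Stabilizers of poles are central in [3, 4]. The map $R$ extends the discrete residue of [5] from the group $\langle Y\rangle$ to $G$. In homological language it is the degree-zero case of Shapiro's lemma [1, III.6], though we need nothing from that theory. Shankar [8] uses this language for summation with respect to one automorphism of a Laurent ring. Lemmas 3 and 4 are standard, and versions of them appear in [5, 6]. We prove them too, so that no result is taken from the cited works.

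## 2. The proof

Fix $\beta\in P$ and $j\ge1$. Let $V=K\cdot(y-\beta)^{-j}$. For $u\in K(y)$, let $\pi(u)\in V$ be the term with denominator $(y-\beta)^j$ in the partial fraction decomposition of $u$.

Let $H\subset G$ be the stabilizer of $\beta$. No nontrivial power of $Y$ fixes $\beta$ under the action (1), so the exponent of $X$ embeds $H$ in $\mathbb Z$. Hence $H$ has a generator $\eta$, which is either $1$ or of the form $X^tY^s$ with $t\ge1$.

**Lemma 2.** *If $f$ is summable and has no pole in the orbit $G\cdot\beta$ other than $\beta$, then $\pi(f)\in(\eta-1)V$.*

*Proof.* Each $\theta\in G$ preserves $K[y]$, and by (1) it maps a partial fraction of order $\ell$ at $b$ to one of order $\ell$ at $\theta\cdot b$. By uniqueness of partial fractions, $\pi(\eta u)=\eta\,\pi(u)$, and $\pi(\theta u)=0$ unless $\theta^{-1}\cdot\beta$ is a pole of $u$. Define an additive map $R\colon K(y)\to V/(\eta-1)V$ by
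$$R(u)=\sum_{\theta\in G/H}\pi(\theta u)\pmod{(\eta-1)V}.$$
The class of each summand depends only on the coset of $\theta$, since $\pi(\eta\theta u)-\pi(\theta u)=(\eta-1)\pi(\theta u)$. The sum is finite, since distinct cosets give distinct points $\theta^{-1}\cdot\beta$. Replacing $u$ by $Xu$ or $Yu$ only permutes the summands, so $R$ vanishes on every summable function. For $u=f$, only the coset $H$ can contribute. Thus the class of $\pi(f)$ is $R(f)=0$. ∎

It remains to express this conclusion in the form (3). We use two standard facts.

**Lemma 3.** *Let $t\ge1$. Then $X^tY^s\cdot\beta=\beta$ if and only if $\beta$ has slope $s/t$. Also, $X(k_t)=k_t$.*

*Proof.* In the shift case put $b=\beta-\frac stx$; here $X(k_t)=k_t$ is clear. In the $q$-case choose $z$ with $z^t=x$ and put $b=\beta/z^s$. Since $(X(z)/z)^t=q$, we have $X(z)/z\in F$. Hence $X(k_t)=k_t$ and $X^t(z)=qz$.

In both cases the assertion now says that $X^t(b)=b$ if and only if $b\in F$. If $X^t(b)=b$, then $X^t$ fixes each coefficient of the monic minimal polynomial of $b$ over $F(x)$. A rational function fixed by $X^t$ takes some value infinitely often, so it is constant. Thus $b$ is algebraic over $F$, and $b\in F$. The converse is clear. ∎

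**Lemma 4.** *Let $L/k$ be an algebraic extension of characteristic zero. There is a $k$-linear map $T\colon L\to k$ that is the identity on $k$ and commutes with every automorphism $\phi$ of $L$ such that $\phi(k)=k$.*

*Proof.* Let $T(a)$ be the mean of the roots of the minimal polynomial of $a$ over $k$. It equals $\operatorname{Tr}_{E/k}(a)/[E:k]$ for every finite extension $E/k$ containing $a$, so $T$ is $k$-linear and fixes $k$. It commutes with $\phi$ because $\phi$ maps the minimal polynomial of $a$ to that of $\phi(a)$. ∎

**Proof of Theorem 1.** We have $X^mY^n-1=(X^m-1)Y^n+(Y^n-1)$, and $Z-1$ divides $Z^m-1$ in $\mathbb Z[Z,Z^{-1}]$. Therefore
$$(\theta-1)u\ \text{ is summable for all }\theta\in G,\ u\in K(y).\tag{4}$$
If $X^tY^s\cdot\beta=\beta$, then (1) gives, for $\gamma\in K$,
$$(X^tY^s-1)\,\frac{\gamma}{(y-\beta)^j}=\frac{\lambda^{-sj}X^t(\gamma)-\gamma}{(y-\beta)^j}.\tag{5}$$

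*Sufficiency.* If (3) holds, then $\alpha_{ij}/(y-\beta_i)^j$ is summable by Lemma 3, (5) and (4).

*Necessity.* Let $f$ be summable and $\alpha_{ij}\ne0$. Lemma 2, with $\beta=\beta_i$, gives
$$0\ne\frac{\alpha_{ij}}{(y-\beta_i)^j}\in(\eta-1)V.$$
So $\eta\neq1$, and thus $\eta=X^tY^s$ with $t\ge1$. Lemma 3 and (5) now give (3).

*The last assertion.* Let $e=\gcd(s,t)$. Lemma 3 shows that $X^{t/e}Y^{s/e}\in H=\langle X^tY^s\rangle$, so $e=1$. If $\alpha_{ij}\in k_t$, apply the map $T$ for $K/k_t$ to the equation in (3). This replaces $\gamma$ by $T(\gamma)\in k_t$. ∎

**Remark 5.** The proviso $\alpha_{ij}\in k_t$ is needed. Put $w=\sqrt{x+1}$ and $\alpha=X(w)-w$. Then $\frac{\alpha}{y-1}=(X-1)\frac{w}{y-1}$ is summable. A solution $\gamma\in k_t$ of (3) would give $\alpha\in k_t$. Since $\alpha(\alpha+2w)=X(x)-x\ne0$, it would also give $w\in k_t$. This is impossible, because $z^t+1$ is not a square in $F(z)$ for any $t\geq 1$.

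## 3. Arbitrary functions in $F(x,y)$

For completeness we deduce the full solution of the summability problem given in [6].

Let $f\in F(x,y)$, and decompose it into partial fractions in $y$ over $K$. Choose representatives $\beta_i$ of the orbits in $P$ that contain poles of $f$. To each term with a pole $b\in P$, apply some $\theta\in G$ that moves $b$ to its representative. The resulting terms add up to a function
$$r=\sum_{i,j}\frac{\alpha_{ij}}{(y-\beta_i)^j}$$
of the form (2). Let $\kappa(f)\in F(x)$ denote the constant term of the polynomial part of $f$ with respect to $y$.

**Corollary 6.** *There exist $g,h\in F(x,y)$ with $f=(X-1)g+(Y-1)h$ if and only if both of the following hold:*

1. *every nonzero $\alpha_{ij}$ satisfies (3) with $s,t$ coprime and $\gamma\in k_t$;*
2. *in the $q$-case, $\kappa(f)\in(X-1)F(x)$.*

*Proof.* By Lemma 4 for $K(y)/F(x,y)$, such $g,h$ exist in $F(x,y)$ if and only if they exist in $K(y)$.

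In the shift case, $Y-1$ lowers the degree of every nonconstant polynomial by exactly one, so it maps $K[y]$ onto itself. By (4), $f-r$ is summable.

In the $q$-case, $ay^n=(Y-1)\frac{ay^n}{q^n-1}$ for all $a\in K$ and all integers $n\neq0$. By (4), $f-r-\kappa(f)$ is summable. Moreover $\kappa X=X\kappa$ and $\kappa Y=\kappa$ on $F(x,y)$. So $f=(X-1)g+(Y-1)h$ implies $\kappa(f)=(X-1)\kappa(g)$, and condition 2 is necessary.

In both cases, therefore, $f$ is summable if and only if condition 2 holds and $r$ is summable. If $\beta_i$ has slope $s/t$, its whole orbit lies in $k_t$. The Laurent coefficients of $f\in k_t(y)$ at the points of this orbit then lie in $k_t$, and hence so do the $\alpha_{ij}$. By Theorem 1, $r$ is summable if and only if condition 1 holds. ∎

The remaining case in [6] is that $q$ is a root of unity of order $m$ [6, Lemma 3.12]. Then $X^m=Y^m=1$ on $F(x,y)$. The operator $N=\sum_{0\le a,b<m}X^aY^b$ kills the images of $X-1$ and $Y-1$, and $Nf-m^2f$ is summable in $F(x,y)$ as in (4). So $f$ is summable in $F(x,y)$ if and only if $Nf=0$.

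## 4. The same proof in any number of variables

The argument of Lemma 2 needs neither an algebraically closed field nor exactly two operators.

Let $E$ be any field. Let $\phi_1,\dots,\phi_n$ be commuting automorphisms of $E(y)$ with $\phi_i(E)=E$ and $\phi_i(y)\in E^*y+E$. Let $c_1,\dots,c_n\in E^*$ be fixed by all of them, and let $G$ be the abelian group generated by the operators $X_i=c_i\phi_i$. Partial fractions give
$$E(y)=E[y]\oplus\bigoplus_{d,j}V_{d,j},\qquad V_{d,j}=\{a/d^j: a\in E[y],\ \deg a<\deg d\},$$
where $d$ runs over the monic irreducible polynomials and $j\ge1$. The group $G$ preserves $E[y]$ and permutes the spaces $V_{d,j}$.

**Proposition 7.** *Let $V=V_{d,j}$, and let $\eta_1,\dots,\eta_r$ generate the stabilizer $H$ of $V$ in $G$. An element $f\in V$ lies in $\sum_i(X_i-1)E(y)$ if and only if it lies in $W=\sum_\ell(\eta_\ell-1)V$.*

*Proof.* Sufficiency follows as in (4). For necessity, let $\pi$ be the projection onto $V$, and put
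$$R(u)=\sum_{\theta\in G/H}\pi(\theta u)\pmod W.$$
The summands are well defined modulo $W$ because $\pi$ commutes with each $\eta_\ell$. The sum is finite because distinct cosets give distinct spaces $\theta^{-1}V$. Reindexing gives $R(X_iu)=R(u)$, so $R(f)=0$. But $R(f)$ is the class of $f$. ∎

For $E=\mathbb Q(x)$ and two shifts, this is the criterion of Hou and Wang [7, Theorem 3.3]. For $y=x_1$ and $E$ a rational function field in $x_2,\dots,x_n$, with shifts and $q$-shifts, it gives [4, Theorem 5.3] and hence [3, Theorem 5.9]. Those papers also give algorithms for computing the stabilizers and deciding membership in $W$, which we do not address.

## References

[1] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[2] S. Chen, *Bivariate extensions of Abramov's algorithm for rational summation*, arXiv:1706.09134.

[3] S. Chen, L. Du and H. Fang, *Symbolic summation of multivariate rational functions*, arXiv:2204.06968.

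[4] S. Chen, L. Du, H. Fang and Y. Wang, *On the summability problem of multivariate rational functions in the mixed case*, Proc. ISSAC 2026; arXiv:2602.03289.

[5] S. Chen and M. F. Singer, *Residues and telescopers for bivariate rational functions*, Adv. Appl. Math. 49 (2012); arXiv:1203.4200.

[6] S. Chen and M. F. Singer, *On the summability of bivariate rational functions*, J. Algebra 409 (2014); arXiv:1210.6366.

[7] Q.-H. Hou and R.-H. Wang, *An algorithm for deciding the summability of bivariate rational functions*, Adv. Appl. Math. 64 (2015); arXiv:1408.2473.

[8] S. Shankar, *The indefinite summation problem for the Laurent ring*, arXiv:2609.00824.

[9] R.-H. Wang, *An algorithmic approach to the $q$-summability problem of bivariate rational functions*, J. Syst. Sci. Complex. 34 (2021).

Theorem numbers refer to the arXiv versions.
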